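\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\oo}{o}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[A short proof of 1-RSB for the random model of zeta]{A short proof of one-step replica symmetry breaking\\ for the random model of the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arguin and Tai showed that, at inverse temperature $\beta>2$, the two-overlap distribution of a random model of the Riemann zeta function converges to $\frac2\beta\delta_0+(1-\frac2\beta)\delta_1$.
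We give a short, self-contained proof.
It uses the Prime Number Theorem, upper bounds on exponential moments, and the inequalities of Jensen and Gronwall.
No perturbed free energy is computed, and no Gaussian approximation, counting of high points or concentration inequality is needed.
\end{abstract}

\maketitle

\section{Introduction and Main Result}

\subsection{Background}
The Euler product
\[
\zeta(s)=\prod_{p}(1-p^{-s})^{-1},\qquad \Re s>1,
\]
suggests that $\log|\zeta|$ behaves on the critical line like a sum of independent waves, one for each prime.
Such a sum is log-correlated.
Fyodorov, Hiary \& Keating \cite{FHK,FK} predicted accordingly that $\log|\zeta(1/2+\ii(\tau+h))|$, for $h\in[0,1]$ and $\tau$ uniform in $[T,2T]$, has the extremes of a branching random walk and freezes at inverse temperature $2$.
The leading order of the maximum was confirmed in \cite{Naj} under the Riemann hypothesis and in \cite{ABBRS} without it.
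For the random model introduced by Harper \cite{Har}, the first two orders were found in \cite{ABH}.

On a tree, freezing comes with {\it one-step replica symmetry breaking} (1-RSB): two points drawn from the Gibbs measure are either almost uncorrelated or almost fully correlated \cite{DS,Jag}.
Arguin \& Tai \cite{AT} proved this for Harper's model, and Ouimet \cite{Oui1} deduced Poisson--Dirichlet statistics from their theorem.
Recently, Ouimet treated a model that includes the prime powers \cite{Oui2}, and zeta itself on long intervals slightly to the right of the critical line \cite{Oui3}.

The proofs of 1-RSB in \cite{AT,Oui2} follow Bovier \& Kurkova \cite{BK} and Arguin \& Zindy \cite{AZ}.
One perturbs the field up to a given scale, finds the limit of the perturbed free energy, and differentiates it.
Most of the work lies in finding that limit.
In \cite{AT} this takes chaining, Berry--Esseen estimates and Kistler's multiscale second moment method \cite{Kis}.
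In \cite{Oui2} it takes a Gaussian replacement and a comparison with Gaussian forests.
For the branching random walk, Jagannath's proof \cite{Jag} starts from the known value of the free energy.
The argument below avoids the perturbation, and it assumes nothing about the free energy or the maximum.

\subsection{The model and main result}
Let $U_p$, for $p$ prime, be independent and uniform on the unit circle.
Take $T$ large and write $L=\log\log T$.
For $h\in[0,1]$ and $0\le t\le L$, set
\[
W_p(h)=\frac{\Re(U_p\,p^{-\ii h})}{p^{1/2}},\qquad
X_h(t)=\sum_{\log p\le e^t}W_p(h),\qquad
X_h=X_h(L)=\sum_{p\le T}W_p(h).
\]
The Gibbs measure is
\[
G_{\beta,T}(\rd h)=\frac{e^{\beta X_h}}{Z_\beta}\,\rd h,\qquad Z_\beta=\int_0^1e^{\beta X_h}\,\rd h,
\]
and $\la\cdot\ra_\beta$ denotes the average over a pair $(h,h')$ with law $G_{\beta,T}^{\times2}$.
The {\it overlap} $\rho(h,h')$ is the correlation coefficient of $X_h$ and $X_{h'}$.

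\begin{thm}[Arguin \& Tai]\label{thm: main}
Let $\beta>2$. As $T\to\infty$, the law of $\rho(h,h')$ under $\E G_{\beta,T}^{\times2}$ converges weakly to $\frac2\beta\delta_0+(1-\frac2\beta)\delta_1$. Moreover,
\begin{equation}\label{eqn: intervals}
\lim_{T\to\infty}\E\Big[G_{\beta,T}^{\times2}\{(h,h'):\rho(h,h')\in I\}\Big]
=\frac2\beta\,\1_I(0)+\Big(1-\frac2\beta\Big)\1_I(1)
\end{equation}
for every interval $I\subseteq[0,1]$ whose boundary relative to $[0,1]$ contains neither $0$ nor $1$. This includes every closed interval of positive length.
\end{thm}

In \cite[Theorem 1]{AT}, the result is displayed as \eqref{eqn: intervals} with no condition on $I$, and what is proved there is the weak convergence.
Some condition is necessary: the left side vanishes for $I=\{1\}$, because $\rho<1$ off the diagonal.
The appendix checks that \eqref{eqn: intervals} holds for exactly the intervals listed above.
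It plays no part in the proof of weak convergence.

With $\Delta=|h-h'|$, averaging over $U_p$ gives
\begin{equation}\label{eqn: W}
\E[W_p(h)]=0,\qquad \E[W_p(h)W_p(h')]=\frac{\cos(\Delta\log p)}{2p}.
\end{equation}
Define the {\it branching scale} of $h$ and $h'$ to be the integer
\[
k=k(h,h')=\big\lfloor\min\{L,\log(1/\Delta)\}\big\rfloor .
\]
By Lemma \ref{lem: primes} below, uniformly in $h,h'\in[0,1]$ and $0\le t\le L$,
\begin{equation}\label{eqn: C}
C_t(\Delta):=\sum_{\log p\le e^t}\frac{\cos(\Delta\log p)}{p}=\min\{t,k\}+\OO(1),\qquad C_t(0)=t+\OO(1).
\end{equation}
In particular,
\begin{equation}\label{eqn: rho}
\rho(h,h')=\frac{C_L(\Delta)}{C_L(0)}=\frac kL+\OO\Big(\frac1L\Big).
\end{equation}
We write $f\ll g$ for $f=\OO(g)$. Implied constants never depend on $T$.

\subsection{Main propositions and proof of Theorem \ref{thm: main}}
We need three facts. The first is an upper bound on maxima.

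\begin{prop}\label{prop: max}
Let $0\le t\le L$ and $Y_h=\sum_{\log p\le e^t}a_pW_p(h)$, where the $a_p\in[-A,A]$ are deterministic. Then, with a constant depending only on $A$,
\[
\E\Big[\max_{h\in[0,1]}e^{Y_h}\Big]\ll\exp\Big(t+\sum_{\log p\le e^t}\frac{a_p^2}{4p}\Big).
\]
\end{prop}

The second expresses the mean energy in terms of the branching scale.
It is the approximate integration by parts of \cite{AT}, which goes back to Carmona \& Hu \cite{CH}. We reprove it by a Taylor expansion.

\begin{prop}\label{prop: parts}
Uniformly for $0\le t\le L$ and for $\beta\ge0$ in a bounded set,
\[
\E\la X_h(t)\ra_\beta=\frac\beta2\,\E\la(t-k)_+\ra_\beta+\OO(1).
\]
\end{prop}

The third says that the overlap is negligible at high temperature. It takes the place of the second moment method.

\begin{prop}\label{prop: high}
For every fixed $0\le\beta<2$, we have $\E\la k\ra_\beta=\OO(\log L)$.
\end{prop}

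The propositions are proved in Sections \ref{sec: estimates}, \ref{sec: parts} and \ref{sec: high} respectively.
We will also use the free energy $F(\beta)=\E[\log Z_\beta]$.
For fixed $T$ the field is bounded, so $F$ is smooth and convex, with $F(0)=0$ and $F'(\beta)=\E\la X_h\ra_\beta$.

\begin{proof}[Proof of the weak convergence in Theorem \ref{thm: main}]
Fix $\beta>2$. We compare the mean energies carried by the two halves of the scales,
\[
x=\frac2L\,\E\la X_h(L/2)\ra_\beta,\qquad y=\frac2L\,\E\la X_h-X_h(L/2)\ra_\beta .
\]
These numbers are deterministic, and they are bounded in $T$ by Proposition \ref{prop: parts}.

For any fixed $0<b<2$, convexity and Propositions \ref{prop: parts} and \ref{prop: high} give
\[
\frac{x+y}2\,L=F'(\beta)\ge F'(b)=\frac b2\,L+\OO(\log L).
\]
Since $b$ can be taken arbitrarily close to $2$,
\begin{equation}\label{eqn: linear}
x+y\ge2-\oo(1).
\end{equation}
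Next, let $Y_h=2x\,X_h(L/2)+2y\,(X_h-X_h(L/2))$. By Jensen's inequality, Proposition \ref{prop: max} and \eqref{eqn: C},
\[
(x^2+y^2)L=\E\la Y_h\ra_\beta\le\log\E\Big[\max_he^{Y_h}\Big]\le L+(x^2+y^2)\frac L2+\OO(1).
\]
Hence $x^2+y^2\le2+\oo(1)$. Together with \eqref{eqn: linear}, this gives $(x-1)^2+(y-1)^2\le\oo(1)$. So $x\to1$ and $y\to1$.

Put $r=k/L\in[0,1]$. Proposition \ref{prop: parts} at $t=L$ and at $t=L/2$ now yields
\[
\E\la1-r\ra_\beta=\frac{x+y}\beta+\oo(1)\to\frac2\beta,\qquad
\E\la(1-2r)_+\ra_\beta=\frac{2x}\beta+\oo(1)\to\frac2\beta .
\]
Subtracting, we get $\E\la\min\{r,1-r\}\ra_\beta\to0$.
Every subsequential limit of the law of $r$ is therefore carried by $\{0,1\}$, and the first limit above shows that its mass at $0$ is $2/\beta$.
By \eqref{eqn: rho}, the law of $\rho$ has the same limit.
\end{proof}

\section{Estimates on the model}\label{sec: estimates}

We use the Prime Number Theorem, with its classical error term \cite[Chapter 6]{MV}, through two standard consequences. For some constant $c$ and all $v\ge1$,
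\begin{equation}\label{eqn: PNT}
\sum_{\log p\le v}\frac1p=\log v+c+R(v)\ \text{ with }R(v)\ll v^{-2},
\qquad\quad
\sum_{\log p\le v}\frac{(\log p)^2}p\ll v^2 .
\end{equation}

\begin{lem}\label{lem: primes}
Uniformly for $t\ge0$ and $0\le\Delta\le1$, we have $C_t(\Delta)=\min\{t,\log(1/\Delta)\}+\OO(1)$.
\end{lem}

\begin{proof}
By \eqref{eqn: PNT},
\[
C_t(\Delta)=\int_1^{e^t}\frac{\cos(\Delta v)}v\,\rd v+\int_1^{e^t}\cos(\Delta v)\,\rd R(v)+\OO(1).
\]
The second integral is $\OO(1)$ after integration by parts.
In the first, the range $v\le1/\Delta$ contributes $\min\{t,\log(1/\Delta)\}+\OO(1)$, since $\cos(\Delta v)=1+\OO(\Delta v)$.
The remaining range, if there is one, contributes $\int_1^{\Delta e^t}u^{-1}\cos u\,\rd u=\OO(1)$.
\end{proof}

For complex $z$, expanding the exponential gives $\E[e^{\Re(zU_p)}]=\sum_{n\ge0}(|z|^2/4)^n/(n!)^2\le e^{|z|^2/4}$.
By independence, for any deterministic complex numbers $z_p$,
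\begin{equation}\label{eqn: MGF}
\E\Big[\exp\Big(\sum_{p\le T}\frac{\Re(z_pU_p)}{p^{1/2}}\Big)\Big]\le\exp\Big(\sum_{p\le T}\frac{|z_p|^2}{4p}\Big).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop: max}]
As in \cite{ABBRS}, we bound the maximum by a Sobolev inequality.
A smooth function $f$ on $[0,1]$ satisfies $\max f\le\int_0^1(f+|f'|)$, so
\[
\max_he^{Y_h}\le\int_0^1(1+|Y_h'|)\,e^{Y_h}\,\rd h,\qquad
Y_h'=\sum_{\log p\le e^t}\frac{a_p\log p}{p^{1/2}}\,\Im(U_p\,p^{-\ii h}).
\]
Fix $h$ and condition on all the real parts $\Re(U_p\,p^{-\ii h})$. This determines $Y_h$.
The imaginary parts remain independent and symmetric, and they are bounded by $1$.
By \eqref{eqn: PNT}, the conditional second moment of $Y_h'$ is thus $\ll e^{2t}$.
It follows that $\E[(1+|Y_h'|)e^{Y_h}]\ll e^t\,\E[e^{Y_h}]$. Now apply \eqref{eqn: MGF} and integrate over $h$.
\end{proof}

\section{Proof of Proposition \ref{prop: parts}}\label{sec: parts}

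Fix $p\le T$ and write $W=W_p$, so that $|W|\le p^{-1/2}$.
For $0\le s\le\beta$, let $\la\cdot\ra^{(s)}$ be the Gibbs average for the weight $\exp\big(\beta(X_h-W(h))+sW(h)\big)$.
Then $\la\cdot\ra^{(\beta)}=\la\cdot\ra_\beta$, while $\la\cdot\ra^{(0)}$ does not depend on $U_p$.
The first derivative of $s\mapsto\la W(h)\ra^{(s)}$ is the variance of $W$ under $\la\cdot\ra^{(s)}$.
The second derivative is its third central moment, which is $\OO(p^{-3/2})$.
By Taylor's formula,
\[
\la W(h)\ra_\beta=\la W(h)\ra^{(0)}+\frac\beta2\big\la(W(h)-W(h'))^2\big\ra^{(0)}+\OO(p^{-3/2}).
\]
Averaging first over $U_p$ and using \eqref{eqn: W}, we obtain
\[
\E\la W(h)\ra_\beta=\frac\beta{2p}\,\E\la1-\cos(\Delta\log p)\ra^{(0)}+\OO(p^{-3/2}).
\]
The density of $\la\cdot\ra_\beta$ with respect to $\la\cdot\ra^{(0)}$ is $1+\OO(p^{-1/2})$.
We may therefore replace $\la\cdot\ra^{(0)}$ by $\la\cdot\ra_\beta$ on the right, within the same error.
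The errors are summable in $p$, so summing over $\log p\le e^t$ gives
\[
\E\la X_h(t)\ra_\beta=\frac\beta2\,\E\la C_t(0)-C_t(\Delta)\ra_\beta+\OO(1).
\]
By \eqref{eqn: C}, $C_t(0)-C_t(\Delta)=(t-k)_+ +\OO(1)$. \qed

\section{Proof of Proposition \ref{prop: high}}\label{sec: high}

We adapt the replica coupling that Guerra \& Toninelli \cite[Section 3]{GT} used for the Sherrington--Kirkpatrick model; see \cite{Lac} for its use with polymers.
The overlap is bounded by the gap between the annealed and quenched free energies, and that gap is an integral of the overlap.
Coupling the two replicas through $k$ alone would only reach $\beta<\sqrt2$.
To reach every $\beta<2$, we also penalize the height of the field at the branching scale.
This penalty is a soft form of the barrier in truncated second moment arguments \cite{Bra,Ber}.

Let $q(b)=\E\la k\ra_b\ge0$, and for $0\le b\le\beta$ consider
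\[
g(h,h')=\Big(1+\frac{b^2}4\Big)k-b\,X_h(k),\qquad k=k(h,h').
\]
We bound $\E\la g\ra_b$ from both sides. The implied constants in the two bounds are absolute.

\medskip
\noindent\textit{Lower bound.}
Proposition \ref{prop: max} with $a_p=2$ gives $\E[\max_he^{2X_h(j)}]\ll e^{2j}$ for each integer $0\le j\le L$. By Jensen's inequality,
\[
\E\la X_h(k)-k\ra_b\le\E\Big[\max_{j,h}\,(X_h(j)-j)\Big]
\le\frac12\log\sum_{0\le j\le L}e^{-2j}\,\E\Big[\max_he^{2X_h(j)}\Big]\le\OO(\log L).
\]
Since $1+b^2/4-b=(1-b/2)^2$, it follows that
\begin{equation}\label{eqn: lower}
\E\la g\ra_b\ge(1-b/2)^2\,q(b)-\OO(\log L).
\end{equation}

\medskip
\noindent\textit{Upper bound.}
Jensen's inequality, applied to $\la\cdot\ra_b$ and then to $\E$, gives
\begin{equation}\label{eqn: Jensen}
\E\la g\ra_b\le\E\big[\log\la e^g\ra_b\big]
\le\log\int_0^1\!\!\int_0^1\E\big[e^{g(h,h')+bX_h+bX_{h'}}\big]\,\rd h\,\rd h'-2F(b).
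\end{equation}
For fixed $h$ and $h'$, the variable $bX_h+bX_{h'}-bX_h(k)$ is the sum in \eqref{eqn: MGF} with
\[
z_p=\begin{cases}b\,p^{-\ii h'}&\text{if }\log p\le e^k,\\ b\,(p^{-\ii h}+p^{-\ii h'})&\text{if }\log p>e^k.\end{cases}
\]
By \eqref{eqn: C},
\[
\sum_{p\le T}\frac{|z_p|^2}{4p}
=\frac{b^2}4C_k(0)+\frac{b^2}2\Big(C_L(0)-C_k(0)+C_L(\Delta)-C_k(\Delta)\Big)
=\frac{b^2}2L-\frac{b^2}4k+\OO(1).
\]
The integrand in \eqref{eqn: Jensen} is therefore $\ll e^{b^2L/2}e^k$.
As $e^k\le\min\{e^L,1/\Delta\}$, the integral of $e^k$ over $[0,1]^2$ is at most $2(1+L)$.
Finally, Proposition \ref{prop: parts} at $t=L$ shows that
\[
F(b)=\int_0^b\frac s2\,(L-q(s))\,\rd s+\OO(1)\ge\frac{b^2}4L-\int_0^bq(s)\,\rd s-\OO(1).
\]
Inserting these estimates in \eqref{eqn: Jensen}, we find
\begin{equation}\label{eqn: upper}
\E\la g\ra_b\le2\int_0^bq(s)\,\rd s+\OO(\log L).
\end{equation}

\medskip
\noindent\textit{Conclusion.}
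Let $K=(1-\beta/2)^{-2}$. By \eqref{eqn: lower} and \eqref{eqn: upper}, there is an absolute constant $M$ such that
\[
q(b)\le KM\log L+2K\int_0^bq(s)\,\rd s\qquad\text{for all }0\le b\le\beta.
\]
Gronwall's inequality gives $q(\beta)\le KMe^{2K\beta}\log L$. \qed

\appendix
\section{Intervals with an endpoint at $0$ or $1$}

To pass from weak convergence to \eqref{eqn: intervals} for an interval such as $[0,1/2]$, one must rule out slightly negative overlaps.
This is a deterministic matter.

\begin{lem}\label{lem: positive}
If $T$ is large enough, then $0<\rho(h,h')<1$ for all distinct $h,h'\in[0,1]$.
\end{lem}

\begin{proof}
The upper bound holds because $\cos(\Delta\log2)<1$.
By Lemma \ref{lem: primes}, there is $\Delta_0>0$ such that $C_L(\Delta)>0$ for $\Delta\le\Delta_0$ and all large $T$.
The proof of that lemma also shows that $C_L(\Delta)$ converges uniformly on $[\Delta_0,1]$ as $T\to\infty$.
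By the Euler product and Abel's theorem, the limit is the continuous function
\[
\log|\zeta(1+\ii\Delta)|-S(\Delta),\qquad S(\Delta)=\sum_p\sum_{m\ge2}\frac{\cos(\Delta\log p^m)}{mp^m}.
\]
It suffices to show that this function is positive on $(0,1]$.

The number $S(0)=0.3157\ldots$ is the difference between the constants of Euler and Meissel--Mertens.
For $0\le u\le2\pi$, concavity of the sine on $[0,\pi]$ gives $1-\cos(\Delta u)\ge\Delta^2(1-\cos u)$.
For $p^m=4,8,9,16,25$, the numbers $(1-\cos\log p^m)/(mp^m)$ exceed $0.102$, $0.061$, $0.088$, $0.030$, $0.039$ respectively, and these add up to $0.32$. Hence
\[
S(\Delta)\le S(0)-0.32\Delta^2<0.32(1-\Delta^2)\le0.64\log(1/\Delta).
\]
On the other hand, the Euler--Maclaurin formula reads
\[
\zeta(s)=\frac1{s-1}+\frac12+\frac s{12}-\frac{s(s+1)(s+2)}6\int_1^\infty\frac{B_3(\{u\})}{u^{s+3}}\,\rd u,
\]
where the Bernoulli polynomial satisfies $|B_3|<0.05$ on $[0,1]$.
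At $s=1+\ii\Delta$ we have $|s(s+1)(s+2)|\le10$, so the last term has modulus less than $0.03$.
The other terms add up to $\frac7{12}-\ii(\frac1\Delta-\frac\Delta{12})$.
Using $|z|\ge0.6|\Re z|+0.8|\Im z|$, we get
\[
|\zeta(1+\ii\Delta)|>0.8\Delta^{-1}+0.2\ge\Delta^{-0.8}.
\]
Thus $\log|\zeta(1+\ii\Delta)|>0.8\log(1/\Delta)>S(\Delta)$.
\end{proof}

The diagonal is a null set for $G_{\beta,T}^{\times2}$, so for large $T$ the law of $\rho$ is carried by $(0,1)$.
The weak convergence therefore takes place in the space $[0,1]$, and the portmanteau theorem gives \eqref{eqn: intervals} for the stated intervals.
This completes the proof of Theorem \ref{thm: main}.

The formula is false for every other interval.
For $I=\{0\}$ or $I=\{1\}$, its left side is zero.
In the remaining cases, $I$ has positive length and omits an endpoint equal to $0$ or $1$.
Replacing $I$ by its closure then leaves the left side unchanged but increases the right side.

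\end{document}
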